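\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage{enumerate}
\usepackage{tabularx}
\usepackage{hyperref}

\theoremstyle{plain}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Proposition]{proposition}
\declaretheorem[name=Corollary]{corollary}
\theoremstyle{definition}
\declaretheorem[name=Observation]{observation}
\declaretheorem[name=Remark]{remark}
\declaretheorem[name=Open Problem]{problem}

\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\vol}{vol}

\title{Monophonic half-space separation in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

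\begin{document}
\maketitle

\begin{abstract}
A monophonic half-space of a graph is a set of vertices such that both the set and its complement are closed under chordless paths.
Whether two given sets can be separated by such a half-space is known to be decidable in polynomial time.
We give a deterministic algorithm that runs in linear time, which is optimal.
For non-empty sets in a connected graph, it also counts the separating half-spaces and finds one of maximum weight within the same bound.
As a consequence, a graph can be partitioned into two convex sets, when this is possible, in essentially matrix multiplication time.
We also answer a question of Elaroussi, Nourine and Vilmin by showing that half-space separation is $\NP$-complete for a natural convexity of Carath\'eodory number two, the order convexity.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A convexity on a finite set $V$ is an intersection-closed family of subsets of $V$ that includes $\emptyset$ and $V$.
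Its members are the \emph{convex sets}, and a convex set with a convex complement is a \emph{half-space}.
On the vertices of a graph, one obtains a convexity by asking for closure under some kind of paths: shortest paths give the geodesic convexity, chordless paths the monophonic convexity \cite{Duc88, DPS10}, and paths whose chords only create triangles the triangle-path convexity \cite{CM99}.

The \emph{half-space separation} problem asks, for two sets $A$ and $B$, whether some half-space contains $A$ and avoids $B$.
Seiffarth, Horv\'ath and Wrobel \cite{SHW23} introduced it as an abstract form of linear classification, and proved it $\NP$-complete for geodesic convexity.
Several graph classes where the geodesic problem is tractable were recently found by Nair \cite{Nai26}.
For monophonic convexity, polynomial time algorithms on all graphs were obtained independently by Elaroussi, Nourine and Vilmin \cite{ENV24}, by Chepoi \cite{Che24}, and by Bressan, Esposito and Thiessen \cite{BET24}.
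Bressan, Chepoi, Esposito and Thiessen \cite{BCET25} then proved a decomposition theorem for monophonic half-spaces, and used it to find in polynomial time a half-space making the fewest errors on a labeled sample.
All these algorithms try in turn the candidates for an edge leaving the half-space.
For each candidate they compute many convex hulls or shadows, and then test bipartiteness or solve a $2$-SAT instance.
Their running times are only stated to be polynomial, and we know of no near-linear bound.

In this paper we settle the complexity of the problem.
Throughout, $n$ and $m$ are the numbers of vertices and edges of the input graph.

\begin{restatable}{theorem}{THMlinear} \label{thm:linear}
Given a graph $G$ and $A, B \subseteq V(G)$, one can find a monophonic half-space separating $A$ from $B$, or report that there is none, in deterministic $O(n+m)$ time.
If $G$ is connected and $A, B$ are non-empty, then $O(n+m)$ time also suffices to:
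\begin{enumerate}[(1)]
\item count the half-spaces separating $A$ from $B$;
\item find one of maximum weight, for vertex weights of arbitrary signs;
\item build a structure from which they can be listed with $O(n)$ delay.
\end{enumerate}
\end{restatable}

The bound is optimal (Remark \ref{rem:optimal}).
The algorithm computes no convex hull, and there is a reason to avoid hulls: merely testing whether a set is convex is as hard as detecting a triangle (Corollary \ref{cor:lower}).

When no vertices are prescribed, the existence of a half-space other than $\emptyset$ and $V(G)$ is the \emph{$2$-partition} problem of Gonz\'alez et al.~\cite{GGSS20}.
The works above solve it by separating all pairs of vertices.
We obtain the following bound, where $\omega$ is the exponent of matrix multiplication.

\begin{restatable}{theorem}{THMpartition} \label{thm:partition}
Let $\varepsilon > 0$.
Given a connected graph $G$ with vertex weights, one can count the monophonic half-spaces other than $\emptyset$ and $V(G)$, and find one of maximum weight if there is any, in deterministic $O(\min\{nm, n^{\omega+\varepsilon}\})$ time.
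\end{restatable}

This covers $2$-partition.
It also covers the error minimization problem of \cite{BCET25}, by weighting each vertex with its number of positive labels minus its number of negative labels.
In the other direction, we show that $2$-partition is at least as hard as detecting a simplicial vertex, and that counting all half-spaces is at least as hard as detecting a triangle.

Finally, Elaroussi et al.~\cite{ENV24} proved that separation is $\NP$-complete for abstract convexities of Carath\'eodory number $3$.
They asked whether it is hard for some natural convexity of Carath\'eodory number $2$, and named the triangle-path convexity as a candidate.
We show that this candidate also admits a linear time algorithm (Corollary \ref{cor:triangle}), but that the order convexity of posets is hard (Theorem \ref{thm:order}).

\begin{remark}
Several of our ingredients come from earlier work.
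Locating a cut edge on a shortest path, and imposing equality and difference constraints around it, appear in \cite{ENV24, Che24, BCET25}.
The role of the common neighbors of a cut edge was identified in \cite{BET24}.
The inclusions between neighborhoods in Lemma \ref{lem:threshold} are instances of the implications used in \cite{ENV24, BCET25}, and Lemma \ref{lem:structure} is akin to the decomposition of \cite{BCET25}.
Our contribution rests on two further points.
All implications reduce to a single threshold on a score that is read off from degrees.
Moreover, all the edges of the path can be handled together in linear time, by means of the layering partition of \cite{CD00}.
\end{remark}

\paragraph{Organization of the paper.}
Section \ref{sec:preliminaries} fixes notation and recalls the basic properties of half-spaces.
Theorem \ref{thm:linear} is proved in Section \ref{sec:separation}.
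Section \ref{sec:partition} contains Theorem \ref{thm:partition} and the accompanying reductions.
Section \ref{sec:conclusion} treats Carath\'eodory number $2$ and states an open problem.

\section{Preliminaries}
\label{sec:preliminaries}

All sets are finite.
The complement of $X$ in the ground set is $\comp{X}$, and we often write $v$ for $\{v\}$.
Running times refer to a word RAM, with graphs given by adjacency lists.
The weight of a set is the sum of the weights of its elements.
Weights are added, subtracted and compared in constant time.

\paragraph{Graphs.}
Graphs are simple and undirected.
The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$.
The vertex $v$ is \emph{simplicial} if $N(v)$ is a clique.
We regard the empty set as a clique.
For disjoint sets $X, Y$ of vertices, the \emph{frontier} $F(X, Y)$ is the set of vertices of $X$ with a neighbor in $Y$.
We say that $X$ is \emph{complete} to $Y$ if all edges between $X$ and $Y$ are present.
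A set $H$ \emph{cuts} a pair of vertices if it contains exactly one of them.
The sum of the degrees of the vertices of $X$ is $\vol(X)$.

\paragraph{Convexity spaces.}
The \emph{hull} of a set is the smallest convex set containing it.
The \emph{Carath\'eodory number} is the least $d$ such that the hull of every set $X$ is the union of the hulls of the subsets of $X$ of size at most $d$; see \cite{vdV93}.
A half-space $H$ \emph{separates $A$ from $B$} if $A \subseteq H$ and $B \subseteq \comp{H}$.

\paragraph{Monophonic convexity.}
A set of vertices of $G$ is \emph{monophonically convex} if it contains every chordless path whose two ends it contains.
Unless another convexity is named, this is the one we mean.
We write $\HH_G(A, B)$, or $\HH(A, B)$, for the family of half-spaces separating $A$ from $B$.
It is empty if $A$ and $B$ intersect.
The next two lemmas are known, and we include their short proofs.

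\begin{lemma}[\cite{BET24}, see also \cite{Duc88}] \label{lem:cliques}
In a connected graph, a set $H$ is a half-space if and only if $F(H, \comp{H})$ and $F(\comp{H}, H)$ are cliques.
\end{lemma}

\begin{proof}
A chordless path that has both ends in $H$ and leaves $H$ contains two non-adjacent vertices of $F(H, \comp{H})$.
The same holds for $\comp{H}$, which gives the if part.
Now let $H$ be a half-space and suppose that distinct $u, v \in F(H, \comp{H})$ are not adjacent.
Shortest paths are chordless, so the convex set $\comp{H}$ is connected.
Hence $G[\comp{H} \cup \{u, v\}]$ has a $uv$-path.
A shortest one is chordless in $G$ and leaves $H$, a contradiction.
The other frontier is symmetric.
\end{proof}

\begin{lemma}[\cite{ENV24, Che24}] \label{lem:path}
Let $v_0, \dots, v_k$ be a shortest path from $v_0 \in A$ to $v_k \in B$.
Then $\HH(A, B)$ is the disjoint union of the families $\HH(A \cup v_i, B \cup v_{i+1})$, $0 \leq i < k$.
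\end{lemma}

\begin{proof}
Let $H \in \HH(A, B)$.
Every subpath is chordless, so $H$ and $\comp{H}$ both meet the path in consecutive vertices.
Thus there is exactly one $i$ with $v_i \in H$ and $v_{i+1} \notin H$.
\end{proof}

The problem we solve is the following.

\medskip
\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}} l X}
\multicolumn{2}{@{\hspace{\parindent}}l}{Monophonic half-space separation} \\
\textbf{Input:} & A graph $G$ and sets $A, B \subseteq V(G)$, not necessarily convex. \\
\textbf{Output:} & A member of $\HH(A, B)$, or the answer that there is none.
\end{tabularx}

\begin{remark} \label{rem:optimal}
Let $G$ consist of two cliques $A = \{a_1, \dots, a_k\}$ and $B = \{b_1, \dots, b_k\}$ and the edges $a_ib_i$.
Then $A$ is a half-space.
For any $i < j$, it ceases to be one if the edges $a_ia_j, b_ib_j$ are replaced by $a_ib_j, a_jb_i$.
These $\binom{k}{2}$ modifications affect pairwise disjoint sets of entries of the adjacency lists.
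So a correct algorithm must read $\Omega(n+m)$ entries on this input.
\end{remark}

\section{Half-space separation}
\label{sec:separation}

This section is devoted to our main result.

\THMlinear*

We first assume that $G$ is connected and that $A$ and $B$ are \emph{linked}, meaning that some edge $ab$ has $a \in A$ and $b \in B$.
This case is solved in three steps.
\begin{enumerate}[(1)]
\item Lemma \ref{lem:local} describes the half-spaces cutting $ab$ by parity constraints, together with one condition on how the common neighbors of $a$ and $b$ are divided.
\item Lemma \ref{lem:threshold} turns this condition into the choice of a threshold on a score, and Lemma \ref{lem:good} finds all the suitable thresholds.
\item Theorem \ref{thm:linked} solves the parity constraints for all thresholds in a single sweep.
\end{enumerate}
By Lemma \ref{lem:path}, a general instance yields one linked instance for each edge of a shortest path.
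In Subsection \ref{subsec:layers} we shrink these instances so that their total size is linear.

\subsection{Separation across an edge}
\label{subsec:edge}

Until the end of Subsection \ref{subsec:sweep}, $G$ is connected and $ab$ is a fixed edge.
We divide $V(G)$ into the four sets
\[
C = N[a] \cap N[b], \qquad P = N[a] \setminus C, \qquad Q = N[b] \setminus C, \qquad R = \comp{N[a] \cup N[b]}.
\]
Note that $a, b \in C$.
A set $H \subseteq V(G)$ is \emph{coherent} if:
\begin{enumerate}[(C1)]
\item $P \cup a \subseteq H$ and $Q \cup b \subseteq \comp{H}$;
\item $H$ cuts no edge that has an end in $R$;
\item $H$ cuts every pair of distinct non-adjacent vertices of $C$.
\end{enumerate}
A \emph{split} is an ordered pair $(X, Y)$ of non-empty sets that partition $C$.
The split of a coherent set $H$ is $(C \cap H, C \setminus H)$.
A split $(X, Y)$ is \emph{compatible} if
\begin{align}
&F(P, Q \cup Y) \text{ is a clique and is complete to } X, \text{ and} \label{eq:compP} \\
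&F(Q, P \cup X) \text{ is a clique and is complete to } Y. \label{eq:compQ}
\end{align}

\begin{lemma} \label{lem:local}
A set $H$ belongs to $\HH(a, b)$ if and only if it is coherent and its split is compatible.
\end{lemma}

\begin{proof}
Let $H \in \HH(a, b)$.
Since $a \in F(H, \comp{H})$ and $b \in F(\comp{H}, H)$, Lemma \ref{lem:cliques} gives $F(H, \comp{H}) \subseteq N[a]$ and $F(\comp{H}, H) \subseteq N[b]$.
This implies (C2).
A vertex of $P \setminus H$ would lie in $F(\comp{H}, H) \setminus N[b]$, so $P \subseteq H$.
Symmetrically $Q \subseteq \comp{H}$, and (C1) holds.

It thus suffices to prove the equivalence for a set $H$ satisfying (C1) and (C2).
Put $X = C \cap H$ and $Y = C \setminus H$.
The edges cut by $H$ are those between $P \cup X$ and $Q \cup Y$.
Every vertex of $X$ is adjacent to $b$, and every vertex of $Y$ to $a$.
Therefore
\[
F(H, \comp{H}) = X \cup F(P, Q \cup Y) \quad \text{and} \quad F(\comp{H}, H) = Y \cup F(Q, P \cup X).
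\]
These two sets are cliques if and only if $X$ and $Y$ are cliques, which is (C3), and \eqref{eq:compP} and \eqref{eq:compQ} hold.
We conclude by Lemma \ref{lem:cliques}.
\end{proof}

As $G$ is connected, each vertex of $R$ is joined to $C \cup P \cup Q$ by a path all of whose edges have an end in $R$.
So (C1) and (C2) give the following.

\begin{observation} \label{obs:determined}
A coherent set is determined by its split.
\end{observation}

\subsection{Sorting the common neighbors}
\label{subsec:sorting}

For $c \in C$, the \emph{type} of $c$ is the set $N(c) \cap (P \cup Q)$, and its \emph{score} is
\[
s(c) = |N(c) \cap P| - |N(c) \cap Q|.
\]
Let $r$ be the number of distinct scores.
We put $\rho(c) = \ell$ if $s(c)$ is the $\ell$-th smallest of them, and we call $\rho^{-1}(\ell)$ the \emph{level} $\ell$.

A split $(X, Y)$ \emph{respects} an integer $t$ if $2\rho(y) \leq t \leq 2\rho(x)$ for all $x \in X$ and $y \in Y$.
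It is \emph{sorted} if $\rho(y) \leq \rho(x)$ for all $x \in X$ and $y \in Y$.
The \emph{threshold} of a sorted split is
\[
\min_{x \in X} \rho(x) + \max_{y \in Y} \rho(y).
\]
The levels $1, \dots, r$ are non-empty, so the two terms differ by at most one.
Hence the threshold is $2\ell$ if level $\ell$ meets both $X$ and $Y$, and it is $2\ell+1$ if $Y$ is the union of the levels $1, \dots, \ell$.
In both cases it lies between $2$ and $2r$, and the split respects it.

\begin{lemma} \label{lem:threshold}
Every compatible split $(X, Y)$ is sorted.
If $t$ is its threshold, then every split that respects $t$ is compatible.
\end{lemma}

\begin{proof}
Let $x \in X$ and $y \in Y$.
We have $N(y) \cap P \subseteq F(P, Q \cup Y)$ and $N(x) \cap Q \subseteq F(Q, P \cup X)$.
So \eqref{eq:compP} and \eqref{eq:compQ} give
\[
N(y) \cap P \subseteq N(x) \cap P \quad \text{and} \quad N(x) \cap Q \subseteq N(y) \cap Q.
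\]
Thus $s(y) \leq s(x)$, with equality only if $x$ and $y$ have the same type.
In particular $(X, Y)$ is sorted.

Let $(X', Y')$ respect $t$.
If $t$ is odd, then $(X', Y') = (X, Y)$.
Suppose that $t = 2\ell$.
The two splits agree outside level $\ell$.
This level meets both $X$ and $Y$, so all its vertices have the same type by the equality case above.
Hence every type occurring in $X'$ occurs in $X$, and every type occurring in $Y'$ occurs in $Y$.
By the second fact, $F(P, Q \cup Y')$ is a subset of the clique $F(P, Q \cup Y)$.
By the first fact, this clique is complete to $X'$.
So $(X', Y')$ satisfies \eqref{eq:compP}, and \eqref{eq:compQ} is symmetric.
\end{proof}

We call an integer \emph{good} if it is the threshold of a compatible split.
The next proof tests all integers at once, by the double counting that underlies the Gale--Ryser inequalities.

\begin{lemma} \label{lem:good}
The good integers can be computed in $O(n+m)$ time.
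More precisely, the computation takes $O(n)$ time apart from the following two tasks:
\begin{enumerate}[(1)]
\item computing $|N(v) \cap S|$ for all vertices $v$ and all $S \in \{C, P, Q\}$;
\item finding, in each of two lists of vertices, the longest initial segment that is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Using bucket sort, list $C$ as $c_1, \dots, c_{|C|}$ by non-increasing score.
For $1 \leq j < |C|$, let $X_j = \{c_1, \dots, c_j\}$ and $Y_j = C \setminus X_j$.
Every sorted split $(X, Y)$ with $|X| = j$ has the same threshold $\rho(c_j) + \rho(c_{j+1})$ as $(X_j, Y_j)$.
By Lemma \ref{lem:threshold}, the good integers are thus the thresholds of those splits $(X_j, Y_j)$ that are compatible.
We show how to test \eqref{eq:compP} for all $j$.
The test for \eqref{eq:compQ} is the same, with $P$ and $Q$ exchanged and the list reversed.

For $p \in P$, let $D(p) = N(p) \cap (C \cup Q)$ and $d(p) = |D(p)|$.
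For $i \geq 0$, let $P_i = \{p \in P : d(p) > i\}$.
A vertex $p \in P$ lies in $F(P, Q \cup Y_j)$ if and only if $D(p) \nsubseteq X_j$.
So $F(P, Q \cup Y_j)$ is complete to $X_j$ if and only if every $D(p)$ is comparable with $X_j$ under inclusion.
Now $|D(p) \cap X_j| \leq \min\{d(p), j\}$, with equality exactly when the two sets are comparable.
Summing over $p \in P$, we see that $F(P, Q \cup Y_j)$ is complete to $X_j$ if and only if
\begin{equation} \label{eq:degrees}
\sum_{i=1}^{j} |N(c_i) \cap P| = \sum_{i=0}^{j-1} |P_i|.
\end{equation}
When this holds, $D(p) \nsubseteq X_j$ is equivalent to $d(p) > j$, so that $F(P, Q \cup Y_j) = P_j$.
Hence $(X_j, Y_j)$ satisfies \eqref{eq:compP} if and only if \eqref{eq:degrees} holds and $P_j$ is a clique.

After task (1), both sides of \eqref{eq:degrees} are obtained for all $j$ by prefix sums.
List $P$ by non-increasing $d(p)$.
Each $P_j$ is an initial segment of this list, so task (2) tells which of them are cliques.
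All this takes $O(n)$ time apart from the two tasks.
Task (1) is a scan of the adjacency lists.
For task (2), we mark the vertices of the list in order, and stop at the first index $i$ such that the $i$-th vertex has fewer than $i-1$ marked neighbors.
Both tasks take $O(n+m)$ time.
\end{proof}

\subsection{Sweeping the thresholds}
\label{subsec:sweep}

Let $A$ and $B$ be sets of vertices, possibly intersecting, with $a \in A$ and $b \in B$.
For $1 \leq t \leq 2r+1$, let $\cS_t$ be the family of coherent sets $H$ such that $A \subseteq H$, $B \subseteq \comp{H}$, and the split of $H$ respects $t$.
Let $\cT_t$ consist of the members of $\cS_t$ whose split has threshold exactly $t$.

\begin{lemma} \label{lem:structure}
We have
\[
\HH(A, B) = \bigcup_{t \text{ good}} \cS_t = \bigcup_{t \text{ good}} \cT_t,
\]
and the last union is disjoint.
If $t$ is odd, then $\cT_t = \cS_t$ and $|\cS_t| \leq 1$.
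If $t$ is even, then $\cS_t$ is the disjoint union of $\cT_t$, $\cS_{t-1}$ and $\cS_{t+1}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:threshold}, every $H \in \HH(A, B)$ lies in $\cT_t$ for a unique $t$, and this $t$ is good.
The same lemmas give $\cS_t \subseteq \HH(A, B)$ for every good $t$.
This proves the first claim.

At most one split respects an odd integer $t$, and its threshold is $t$.
With Observation \ref{obs:determined}, this proves the second claim.

Let $t = 2\ell$.
A split that respects $t-1$ or $t+1$ also respects $t$.
Conversely, if $(X, Y)$ respects $t$, then exactly one of the following holds: level $\ell$ meets both parts, it lies in $X$, or it lies in $Y$.
These cases say respectively that the split has threshold $t$, that it respects $t-1$, and that it respects $t+1$.
\end{proof}

We now show that each $\cS_t$ is a product of independent choices.
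The \emph{constraint graph} $\Gamma$ has vertex set $V(G)$ and two kinds of edges.
Its \emph{equality edges} are the edges of $G$ with an end in $R$.
Its \emph{difference edges} are the pairs of distinct vertices of $C$ that are not adjacent in $G$.
An \emph{option} of a connected component $K$ of $\Gamma$ is a set $T \subseteq K$ such that:
\begin{enumerate}[(1)]
\item $T$ cuts all the difference edges of $K$ and none of its equality edges;
\item $K \cap (A \cup P) \subseteq T$ and $T \cap (B \cup Q) = \emptyset$.
\end{enumerate}
Since $K$ is connected, the side of one vertex determines that of all others, so $K$ has at most two options.
An option $T$ is \emph{available at $t$} if $t \leq 2\rho(x)$ for every $x \in C \cap T$, and $t \geq 2\rho(y)$ for every $y \in (C \cap K) \setminus T$.
The values of $t$ at which $T$ is available form an interval, possibly empty.
The definitions give at once:

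\begin{observation} \label{obs:product}
A set $H$ belongs to $\cS_t$ if and only if, for every component $K$ of $\Gamma$, the set $H \cap K$ is an option of $K$ available at $t$.
\end{observation}

\begin{theorem} \label{thm:linked}
Let $G$ be a connected graph with vertex weights, and let $A, B$ be linked.
In $O(n+m)$ time one can:
\begin{enumerate}[(1)]
\item write $|\HH(A, B)|$ as a sum of $O(n)$ terms $\pm 2^e$ with $0 \leq e \leq n$;
\item find a member of $\HH(A, B)$ of maximum weight, or report that there is none;
\item build a structure of size $O(n)$ from which $\HH(A, B)$ can be listed with $O(n)$ delay.
\end{enumerate}
Once the levels, the good integers, the components of $\Gamma$ and their options are known, the remaining time is $O(n)$.
\end{theorem}

\begin{proof}
If a coherent set exists, then $C$ is partitioned into two cliques, and so $m \geq |C|(|C|-2)/4$.
If this inequality fails, we answer that $\HH(A, B)$ is empty.
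Otherwise $|C|^2 \leq 4m + 2n$, and we can build $\Gamma$ in $O(n+m)$ time.
A traversal of $\Gamma$ gives its components and their options.
The levels and the good integers come from Lemma \ref{lem:good}.
The rest of the computation takes $O(n)$ time, as follows.

The options have total size $O(n)$, so we can compute all their intervals.
For each $t$, let $z_t$ and $e_t$ be the numbers of components having respectively no option and two options available at $t$.
Let $W_t$ be the sum, over the components having an option available at $t$, of the largest weight of such an option.
By Observation \ref{obs:product}, $\cS_t$ is empty if $z_t > 0$.
Otherwise it has $2^{e_t}$ members, and their maximum weight is $W_t$.

The intervals of one component divide $\{1, \dots, 2r+1\}$ into at most five pieces, and on each piece the contribution of this component to $(z_t, e_t, W_t)$ is constant.
In an array indexed by $t$, we add this contribution at the start of the piece and subtract it just after its end.
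Prefix sums then give all the triples $(z_t, e_t, W_t)$.

We now apply Lemma \ref{lem:structure}.
The number $|\cT_t|$ equals $|\cS_t|$ for odd $t$, and $|\cS_t| - |\cS_{t-1}| - |\cS_{t+1}|$ for even $t$.
Summing over the good $t$ gives (1).
For (2), we choose a good $t$ with $z_t = 0$ that maximizes $W_t$, and take a heaviest available option in each component.
For (3), we store the levels, the options with their intervals, and the good $t$ with $\cT_t \neq \emptyset$.
The latter condition is tested in constant time, because $|\cS_t| - |\cT_t|$ is known and is at most $2$.
For each stored $t$, a binary counter runs through the combinations of available options in $O(n)$ time per combination.
We discard the at most two combinations whose threshold is not $t$.
\end{proof}

\subsection{Contraction along breadth-first layers}
\label{subsec:layers}

Let $G$ be connected, and let $A, B$ be non-empty and disjoint.
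We run a breadth-first search from some $v_0 \in A$, and take a shortest path $v_0, \dots, v_k$ to some $v_k \in B$.
Applying Theorem \ref{thm:linked} to each edge of this path would cost $O(k(n+m))$.
We remove the factor $k$.

Let $L_j$ be the set of vertices at distance $j$ from $v_0$, with $L_j = \emptyset$ for $j < 0$.
We write $L_{\leq j}$ and $L_{\geq j}$ for the corresponding unions of layers.
For $0 \leq i < k$, put
\[
M_i = L_{i-1} \cup L_i \cup L_{i+1} \cup L_{i+2}.
\]
Let $G_i$ be the simple connected graph obtained from $G$ by contracting each connected component of $G - M_i$ to a vertex, and let $\pi_i \colon V(G) \to V(G_i)$ be the contraction map.
A vertex of $G_i$ receives the weight of its preimage.
The sets $A_i = \pi_i(A \cup v_i)$ and $B_i = \pi_i(B \cup v_{i+1})$ are linked by the edge $v_iv_{i+1}$.

\begin{lemma} \label{lem:contraction}
The map $H' \mapsto \pi_i^{-1}(H')$ is a weight-preserving bijection from $\HH_{G_i}(A_i, B_i)$ to $\HH_G(A \cup v_i, B \cup v_{i+1})$.
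\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:local} in both graphs, with $a = v_i$ and $b = v_{i+1}$.
Since $a \in L_i$ and $b \in L_{i+1}$, we have $N[a] \cup N[b] \subseteq M_i$.
So the sets $C, P, Q$ and the subgraph induced by their union are the same in $G$ and in $G_i$.
Conditions (C1), (C3) and compatibility involve this subgraph only.
The contracted sets are connected subsets of $R$.
Hence a set satisfies (C2) in $G$ if and only if it is the preimage of a set satisfying (C2) in $G_i$.
Finally, $\pi_i^{-1}(H')$ contains $A \cup v_i$ and avoids $B \cup v_{i+1}$ if and only if $H'$ contains $A_i$ and avoids $B_i$.
The map is injective because $\pi_i$ is onto, and it preserves weights by definition.
\end{proof}

\begin{lemma} \label{lem:layers}
The weighted instances $(G_i, A_i, B_i)$, $0 \leq i < k$, have total size $O(n+m)$ and can all be built in $O(n+m)$ time.
After that, any one of the maps $\pi_i$ can be tabulated in $O(n)$ time.
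\end{lemma}

\begin{proof}
Call a connected component of $G[L_{\geq j}]$ a \emph{cluster of depth $j$}.
Following parents in the search tree shows that every cluster of depth $j \geq 0$ meets $L_j$, so there are at most $n$ clusters in all.
It also shows that $L_{\leq j}$ is connected.
Edges join equal or consecutive layers.
The components of $G - M_i$ are therefore the set $L_{\leq i-2}$, if it is non-empty, and the clusters of depth $i+3$.

We compute the clusters by decreasing depth, as in \cite{CD00}.
Each vertex of $L_j$ stores the name of its cluster of depth $j$.
Each cluster stores its weight, whether it meets $A$, whether it meets $B$, and a pointer to the cluster of the preceding depth that contains it.
To pass from depth $j+1$ to depth $j$, we take $G[L_{\geq j}]$ with every cluster of depth $j+1$ contracted to a vertex.
Each of these clusters has a neighbor in $L_j$.
So this graph has size $O(\vol(L_j))$, and it can be read from the adjacency lists of $L_j$ and the names stored in $L_{j+1}$.
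Its connected components give the clusters of depth $j$ with all the required data.
The total time is $O(n+m)$.
A pass through the layers gives the weight of each $L_{\leq j}$, and tells whether it meets $A$ and whether it meets $B$.

Every edge of $G_i$ has an end in $M_i$, so we can build $G_i$ by scanning the adjacency lists of $M_i$.
A neighbor outside $M_i$ lies in $L_{i-2}$ or in $L_{i+3}$.
Its image, the weight of this image and its membership in $A_i$ and $B_i$ are thus available in constant time.
Renumbering the vertices and discarding parallel edges take linear time.
So the $i$-th instance is built in $O(\vol(M_i))$ time.
Each layer is part of at most four sets $M_i$, whence $\sum_i \vol(M_i) \leq 8m$.

To tabulate $\pi_i$, we propagate the names of the clusters of depth $i+3$ to the deeper clusters along the pointers, by increasing depth.
This takes $O(n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
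We may assume that $A$ and $B$ are disjoint.
A set is a half-space of $G$ if and only if its intersection with each connected component is a half-space of that component.
A component that misses $B$ can be placed inside the half-space, and one that misses $A$ outside it.
So it suffices to treat a connected graph with $A$ and $B$ non-empty.

We build the instances of Lemma \ref{lem:layers} and apply Theorem \ref{thm:linked} to each, in $O(n+m)$ total time.
By Lemmas \ref{lem:path} and \ref{lem:contraction}, every member of $\HH(A, B)$ is the preimage of exactly one solution of exactly one instance, and all these preimages are in $\HH(A, B)$.
Computing the preimage of a heaviest solution proves (2) and the first assertion.
For (3), we keep the instances that have a solution, list their solutions, and compute each preimage in $O(n)$ time.

For (1), we have $|\HH(A, B)|$ as a sum of $O(n+m)$ terms $\pm 2^e$ with $0 \leq e \leq n$.
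We tally the positive terms by exponent and propagate the carries in one pass, and we do the same for the negative terms.
One subtraction then gives $|\HH(A, B)|$ in binary.
This takes $O(n+m)$ time.
\end{proof}

We close the section with two further consequences of these lemmas.

\begin{corollary} \label{cor:triangle}
Half-space separation in the triangle-path convexity can be solved in $O(n+m)$ time.
\end{corollary}

\begin{proof}
By \cite{DS16}, a set is triangle-path convex if and only if it is monophonically convex and no outside vertex has two neighbors in it.
So the triangle-path half-spaces are the monophonic half-spaces whose cut edges form a matching.
As above, we may assume that $G$ is connected and that $A, B$ are non-empty and disjoint.
If such a half-space cuts $v_iv_{i+1}$, then $v_i$ and $v_{i+1}$ have no common neighbor, so we discard the other indices $i$.
For each remaining $i$ we have $C = \{v_i, v_{i+1}\}$, and $\HH_{G_i}(A_i, B_i)$ has at most one member by Observation \ref{obs:determined}.
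By (C2), this member and its preimage cut the same edges.
The matching condition can thus be tested in $G_i$.
\end{proof}

\begin{corollary} \label{cor:logspace}
Whether $A$ and $B$ are separated by a monophonic half-space can be decided in logarithmic space.
\end{corollary}

\begin{proof}
Reachability in undirected graphs is decidable in logarithmic space \cite{Rei08}.
In each component meeting both $A$ and $B$, we try all ordered edges $ab$ and all indices $j$.
With ties between scores broken by vertex names, a constant number of counters suffices to test from the definition whether $(X_j, Y_j)$ is compatible, and to compute its threshold $t$.
By Lemma \ref{lem:structure}, it remains to test whether $\cS_t \neq \emptyset$ for the sets $A \cup a$ and $B \cup b$.
Each condition defining $\cS_t$ says that two vertices are on the same side or on different sides, since a vertex with a prescribed side can be compared with $a$.
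Take the graph on $V(G) \times \{0, 1\}$ in which a condition on $u, v$ joins $(u, \alpha)$ to $(v, \alpha)$ in the first case and to $(v, 1-\alpha)$ in the second, for $\alpha = 0, 1$.
The conditions can all be met if and only if no $(u, 0)$ is connected to $(u, 1)$.
\end{proof}

\section{Partition into two convex sets}
\label{sec:partition}

We now drop the assumption that a vertex is given on each side.

\subsection{Sharing the work between edges}

We use the following result on matrix multiplication with witnesses.

\begin{theorem}[\cite{AN96}] \label{thm:witness}
Let $\varepsilon > 0$.
Given two $n \times n$ matrices $M, M'$ with entries in $\{0, 1\}$, one can compute in deterministic $O(n^{\omega+\varepsilon})$ time their product and, for each non-zero entry $(i, j)$ of it, an index $k$ with $M_{ik} = M'_{kj} = 1$.
\end{theorem}

\THMpartition*

\begin{proof}
Let $u_1, \dots, u_n$ be the vertices in breadth-first order.
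For $2 \leq i \leq n$, the sets $\{u_1, \dots, u_{i-1}\}$ and $\{u_i\}$ are linked.
Classifying half-spaces by the first vertex they miss, we see that the families $\HH(\{u_1, \dots, u_{i-1}\}, u_i)$ partition the half-spaces that contain $u_1$ and differ from $V(G)$.
The other half-spaces to be considered are their complements, and we handle these by negating the weights.
So we have $O(n)$ linked instances on $G$, and Theorem \ref{thm:linked} gives the bound $O(nm)$.

For the second bound, define a \emph{query} to be a set $S$ of vertices.
Its answer gives, for every vertex $v$, the number $|N(v) \cap S|$, a vertex of $S \cap N(v)$ if there is one, and a vertex of $S \setminus N[v]$ if there is one.
We can answer $n$ queries together by two applications of Theorem \ref{thm:witness}, to the adjacency matrices of $G$ and of its complement.
We claim that a linked instance can be solved with $O(\log^2 n)$ queries and $O(n \log^2 n)$ further time.
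The bound follows by running all instances in lockstep, using Theorem \ref{thm:witness} with $\varepsilon/2$.

By the last sentence of Theorem \ref{thm:linked}, we only need the levels, the good integers, the components of $\Gamma$ and their options.
Task (1) of Lemma \ref{lem:good} is three queries.
One query tells whether a set is a clique, so task (2) takes $O(\log n)$ queries by binary search.

Next, we find a spanning forest of $\Gamma$ by Bor\r{u}vka's method, without building $\Gamma$.
For any set $S$, the three queries $S$, $S \cap R$ and $S \cap C$ give each vertex a $\Gamma$-neighbor in $S$, if it has one.
We start from the forest with no edges.
In each round, we number the current trees in binary.
For each bit position and each value of this bit, we apply the three queries to the union $S$ of the trees whose number has this value at this position.
Distinct trees differ in some bit, so every tree that does not yet span a component of $\Gamma$ obtains an edge of $\Gamma$ leaving it.
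We add one such edge per tree, skipping those that would close a cycle.
The number of unfinished trees is at least halved.
Hence there are $O(\log n)$ rounds, each with $O(\log n)$ queries and $O(n \log n)$ further time.

Finally, a traversal of the forest gives a set $Z$ that cuts its difference edges and none of its equality edges.
The only possible options of a component $K$ are $K \cap Z$ and $K \setminus Z$.
The queries $Z$, $\comp{Z}$, $C \cap Z$ and $C \setminus Z$ tell whether $Z$ satisfies (C2) and (C3).
If it does not, some component has no option and the instance has no solution.
If it does, all the candidates satisfy item (1) in the definition of an option, and item (2) is checked in $O(n)$ time.
This proves the claim.
\end{proof}

\subsection{Reductions from simplicial vertices and triangles}

The next construction shows what stands in the way of a linear bound in Theorem \ref{thm:partition}.
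Let $D$ be a connected graph with at least two vertices, and let $S_1, \dots, S_q$ be non-empty subsets of $V(D)$.
We obtain $G$ from $D$ by adding a vertex $z$, a vertex $x_u$ adjacent to $u$ and $z$ for each $u \in V(D)$, and a vertex $y_i$ with neighborhood $S_i$ for each $i$.
Let $W = V(G) \setminus \{y_1, \dots, y_q\}$.

\begin{proposition} \label{prop:gadget}
The partitions of $V(G)$ into two non-empty convex sets are exactly the pairs $\{y_i\}, \comp{\{y_i\}}$ such that $S_i$ is a clique of $D$.
Moreover, $W$ is convex if and only if every $S_i$ is a clique of $D$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cliques}, two distinct edges cut by a half-space lie on a common cycle of length $3$ or $4$.
An edge incident with $x_u$ lies on a cycle, so a half-space that cuts it cuts a second edge.
But every cycle through $x_u$ contains five distinct vertices $u, x_u, z, x_{u'}, u'$.
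Hence no half-space cuts an edge incident with some $x_u$, and $W$ lies on one side of every half-space.
The other side, if non-empty, is a connected subset of the independent set $\{y_1, \dots, y_q\}$, hence a single vertex $y_i$.
By Lemma \ref{lem:cliques}, $\{y_i\}$ is a half-space if and only if $S_i$ is a clique.
For the last claim, $y_i$ lies on a chordless path with both ends in $W$ if and only if it has two non-adjacent neighbors.
\end{proof}

\begin{corollary} \label{cor:lower}
Detecting a simplicial vertex in a connected graph reduces in linear time to $2$-partition.
Detecting a triangle in an $n$-vertex graph reduces in $O(n^2)$ time to counting the half-spaces of a connected graph with $O(n)$ vertices, and also to testing the convexity of one set in such a graph.
\end{corollary}

\begin{proof}
For the first claim, let $D$ be the given graph and let the sets $S_i$ be the neighborhoods of its vertices.
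For the second, let $D$ be the complement of the given graph together with a universal vertex, and let the sets $S_i$ be the non-empty neighborhoods in the given graph.
That graph is triangle-free if and only if every $S_i$ is a clique of $D$.
In both cases we apply Proposition \ref{prop:gadget}.
\end{proof}

The use of these two problems as benchmarks follows Kratsch and Spinrad \cite{KS06}.
To our knowledge, no algorithm with an exponent of $n$ smaller than $\omega$ is known for either.
Lowering the exponent $\omega$ in Theorem \ref{thm:partition} would give one for both.

\section{Conclusion}
\label{sec:conclusion}

Monophonic half-space separation takes linear time, and so do its counting and weighted versions for non-empty sets in connected graphs.
The monophonic convexity has Carath\'eodory number at most $2$ \cite{Duc88}, a fact used in \cite{ENV24} but not in our proofs.
We now show that this property alone does not make separation tractable, which answers the open problem of \cite{ENV24}.

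A subset $X$ of a poset is \emph{order convex} if $u \leq e \leq v$ and $u, v \in X$ imply $e \in X$; see \cite{vdV93}.
Equivalently, $X$ is closed under the directed paths of the Hasse diagram.
The hull of $X$ is the union of the intervals $[u, v]$ with $u, v \in X$, so the Carath\'eodory number is at most $2$.

\begin{theorem} \label{thm:order}
Half-space separation is $\NP$-complete for order convexity, even if $|A| = |B| = 2$ and every chain has at most three elements.
\end{theorem}

\begin{proof}
We identify a set with its indicator function $\chi$.
It is a half-space if and only if no chain $u < e < v$ has $\chi(u) = \chi(v) \neq \chi(e)$.
In particular the problem is in $\NP$.
As in \cite{ENV24}, we reduce from the $\NP$-complete problem of coloring the vertices of a $3$-uniform hypergraph with two colors so that no hyperedge is monochromatic \cite{Lov73}.

The poset has \emph{lower} elements $0^-, 1^-$ and \emph{upper} elements $0^+, 1^+$.
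For every vertex $x$ of the hypergraph, it has two more lower elements $x^-, \hat{x}^-$ and two more upper elements $x^+, \hat{x}^+$.
We put $A = \{1^-, 1^+\}$ and $B = \{0^-, 0^+\}$, which prescribes $\chi(1^\pm) = 1$ and $\chi(0^\pm) = 0$.
For lower elements $u, u'$ and upper elements $v, v'$, the \emph{gadget} $[u, u'; v, v']$ is a new element $e$ that lies above $u, u'$ and below $v, v'$.
The order is the transitive closure of these relations, over the gadgets listed below.
Taking this closure only adds relations between lower and upper elements.
So the longest chains consist of a gadget, one of its two lower elements, and one of its two upper elements.

Suppose that $\chi$ is given on the lower and upper elements.
We claim that the gadget $e = [u, u'; v, v']$ can be colored without creating a forbidden chain if and only if
\begin{equation} \label{eq:gadget}
\chi(u) = \chi(u') \quad \text{or} \quad \chi(v) = \chi(v').
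\end{equation}
Indeed, if one of the two pairs is monochromatic, we give its color to $e$.
If neither is, then both colors occur below $e$ and both occur above $e$, so each choice of $\chi(e)$ creates a forbidden chain.
No chain contains two gadgets.
Hence $A$ and $B$ are separable if and only if some coloring of the lower and upper elements with the prescribed values satisfies \eqref{eq:gadget} for all gadgets.

For a lower element $u$ and an upper element $v$, the two gadgets $[u, 0^-; v, 1^+]$ and $[u, 1^-; v, 0^+]$ together express $\chi(u) = \chi(v)$.
The two gadgets $[u, 0^-; v, 0^+]$ and $[u, 1^-; v, 1^+]$ together express $\chi(u) \neq \chi(v)$.
For each vertex $x$, we add the six gadgets expressing
\[
\chi(x^-) = \chi(x^+), \qquad \chi(\hat{x}^-) \neq \chi(x^+), \qquad \chi(x^-) \neq \chi(\hat{x}^+).
\]
Their solutions correspond to the $2$-colorings of the vertices: $x^-$ and $x^+$ carry the color of $x$, while $\hat{x}^-$ and $\hat{x}^+$ carry the other color.
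For each hyperedge $\{x, y, z\}$, we add the gadget $[x^-, \hat{y}^-; z^+, \hat{y}^+]$.
Here \eqref{eq:gadget} says that $x$ or $z$ has a color different from that of $y$, that is, that the hyperedge is not monochromatic.
So $A$ and $B$ are separable if and only if the hypergraph is $2$-colorable.
The poset has polynomial size, and the theorem follows.
\end{proof}

One gap remains, for $2$-partition in sparse graphs.
There Theorem \ref{thm:partition} gives $O(nm)$, whereas simplicial vertices can be found in $O(m^{2\omega/(\omega+1)+\varepsilon})$ time \cite{KKM00}.

\begin{problem}
Can $2$-partition in the monophonic convexity of a connected graph be solved in $O(m^{2\omega/(\omega+1)+\varepsilon})$ time for every $\varepsilon > 0$?
\end{problem}

\begin{thebibliography}{GGSS20}

\bibitem[AN96]{AN96}
N.~Alon and M.~Naor.
Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions.
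\emph{Algorithmica}, 16:434--449, 1996.

\bibitem[BCET25]{BCET25}
M.~Bressan, V.~Chepoi, E.~Esposito, and M.~Thiessen.
Efficient algorithms for learning and compressing monophonic halfspaces in graphs.
arXiv:2506.23186, 2025.

\bibitem[BET24]{BET24}
M.~Bressan, E.~Esposito, and M.~Thiessen.
Efficient algorithms for learning monophonic halfspaces in graphs.
In \emph{COLT 2024}, PMLR 247, 2024. arXiv:2405.00853.

\bibitem[CD00]{CD00}
V.~Chepoi and F.~F.~Dragan.
A note on distance approximating trees in graphs.
\emph{European Journal of Combinatorics}, 21:761--766, 2000.

\bibitem[Che24]{Che24}
V.~Chepoi.
Separation axiom $S_3$ for geodesic convexity in graphs.
arXiv:2405.07512, 2024.

\bibitem[CM99]{CM99}
M.~Changat and J.~Mathew.
On triangle path convexity in graphs.
\emph{Discrete Mathematics}, 206:91--95, 1999.

\bibitem[DPS10]{DPS10}
M.~C.~Dourado, F.~Protti, and J.~L.~Szwarcfiter.
Complexity results related to monophonic convexity.
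\emph{Discrete Applied Mathematics}, 158:1268--1274, 2010.

\bibitem[DS16]{DS16}
M.~C.~Dourado and R.~M.~Sampaio.
Complexity aspects of the triangle path convexity.
\emph{Discrete Applied Mathematics}, 206:39--47, 2016. arXiv:1503.00458.

\bibitem[Duc88]{Duc88}
P.~Duchet.
Convex sets in graphs, II. Minimal path convexity.
\emph{Journal of Combinatorial Theory, Series B}, 44:307--316, 1988.

\bibitem[ENV24]{ENV24}
M.~Elaroussi, L.~Nourine, and S.~Vilmin.
Half-space separation in monophonic convexity.
In \emph{MFCS 2024}, LIPIcs 306, article 51, 2024. arXiv:2404.17564.

\bibitem[GGSS20]{GGSS20}
L.~M.~Gonz\'alez, L.~N.~Grippo, M.~D.~Safe, and V.~F.~dos Santos.
Covering graphs with convex sets and partitioning graphs into convex sets.
\emph{Information Processing Letters}, 158, 2020. arXiv:1907.01581.

\bibitem[KKM00]{KKM00}
T.~Kloks, D.~Kratsch, and H.~M\"uller.
Finding and counting small induced subgraphs efficiently.
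\emph{Information Processing Letters}, 74:115--121, 2000.

\bibitem[KS06]{KS06}
D.~Kratsch and J.~Spinrad.
Between $O(nm)$ and $O(n^\alpha)$.
\emph{SIAM Journal on Computing}, 36:310--325, 2006.

\bibitem[Lov73]{Lov73}
L.~Lov\'asz.
Coverings and colorings of hypergraphs.
In \emph{Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing}, pages 3--12, 1973.

\bibitem[Nai26]{Nai26}
N.~Nair.
Halfspace separation in geodesic convexity.
arXiv:2604.16159, 2026.

\bibitem[Rei08]{Rei08}
O.~Reingold.
Undirected connectivity in log-space.
\emph{Journal of the ACM}, 55(4), article 17, 2008.

\bibitem[SHW23]{SHW23}
F.~Seiffarth, T.~Horv\'ath, and S.~Wrobel.
Maximal closed set and half-space separations in finite closure systems.
\emph{Theoretical Computer Science}, 973, 2023. arXiv:2001.04417.

\bibitem[vdV93]{vdV93}
M.~L.~J.~van de Vel.
\emph{Theory of Convex Structures}.
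North-Holland, 1993.

\end{thebibliography}

\end{document}
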